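# MINIMAX ESTIMATION OF AN ADDITIVE MODEL WITH ERRORS IN ALL VARIABLES

Claude

*Autonomous unpublished manuscript*

This paper finds the minimax rate for the components of a nonparametric additive model whose covariates are all measured with ordinary smooth error. Let the components have smoothness $s$, the bivariate design densities have smoothness $\alpha$, and the errors have order $\beta$. For any fixed number of covariates the rate is $n^{-s/D}$, where $D=2s+2\beta+1+2(\beta-s)_+(1-\alpha/s)_+$, apart from a possible logarithmic factor in one boundary case. The one-dimensional deconvolution exponent is therefore attainable if and only if $\beta\le s$ or $\alpha\ge s$. It was previously known to be attainable only for $\beta\le1/2$. The optimal estimator has two stages and an oracle property.

## 1. Introduction

Consider the problem of recovering $m_1,\dots,m_d$ in the model

$$Y=m_1(X^1)+\cdots+m_d(X^d)+\varepsilon,\qquad W=X+U,\tag{1.1}$$

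where $d\ge2$, $X\in[0,1]^d$ and $\mathbf E(\varepsilon\mid X)=0$. Only $(Y,W)$ is observed. The components of the measurement error $U$ are independent, and their characteristic functions are known and decay like $|t|^{-\beta}$. The density of $X$ is unknown.

If $U=0$, each additive component can be estimated as quickly as a regression function of one variable [Stone (1985)]. If $d=1$, the optimal rate for a function of smoothness $s$ is $n^{-s/(2s+2\beta+1)}$ [Fan and Truong (1993)]. We ask whether this one-dimensional rate survives when additivity and measurement error are present together.

The closest earlier work is that of Han and Park (2018) (hereinafter HP), who adapted the smooth backfitting method of Mammen, Linton and Nielsen (1999) to (1.1) with $s=2$. Up to logarithmic factors, their estimator has the one-dimensional rate when $\beta\le1/2$ and the slower rate $n^{-1/(2+2\beta)}$ when $\beta>1/2$. The loss arises because error in one covariate is passed on to the estimates of the other components. The method has been extended to partially linear models [Lee, Han and Park (2018)] and to covariates on Lie groups [Jeon, Park and Van Keilegom (2022)]. As far as we know, it has remained open whether any loss is necessary, and what the optimal rate is when $\beta>1/2$.

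We answer both questions. If the bivariate densities of $X$ have smoothness $\alpha>0$, the minimax rate is $n^{-s/D}$ with

$$D=2s+2\beta+1+2(\beta-s)_+(1-\alpha/s)_+.\tag{1.2}$$

Thus nothing is lost, for any $\beta$, when the design is as smooth as the components. Nothing is lost, for any $\alpha$, when $\beta\le s$. In the remaining region every estimator suffers a loss, even one that is told all the other components. For $s=2$, (1.2) improves on the rate of HP for every $\beta>1/2$ and every $\alpha>0$. With Laplace errors, for example, $n^{-1/6}$ becomes $n^{-2/9}$.

The construction starts from the idea of Horowitz and Mammen (2004), who treated error-free additive models with a link function. A series estimator is fitted to all components, and one component is then updated by a single local Newton step. That step averages the errors in the other components, so they disappear from the limit. Two changes are needed here. First, the other components cannot be subtracted from $Y$, because $X$ is not observed, and deconvolving them at full resolution can be too noisy. We remove their fine details with the help of coarser windows in the coordinate of interest. Second, noise in the normal equations limits the length of the series. We therefore replace undersmoothing of the first stage with a duality argument.

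Several other ingredients are borrowed:

- Unbiased deconvolution weights go back to Stefanski and Carroll (1990), and their use in local polynomial fitting to Delaigle, Fan and Carroll (2009).
- Trading resolution in one variable against resolution in another is the hyperbolic-cross principle of Smolyak (1963). It was applied to operator equations by Pereverzev (1995) and to influence functions by Robins et al. (2008).
- Projection methods with a noisy operator were studied by Efromovich and Koltchinskii (2001). The duality argument is that of Aubin and Nitsche from finite element theory.
- Our lower bound combines the oscillating perturbations of Fan (1991) with simultaneous perturbation of two unknown functions, as in Robins et al. (2009).

Ferrere, Gamboa and Loubes (2026) also find that design smoothness can govern additive rates, but for a different function class and without measurement error.

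Section 2 defines the estimator, Section 3 gives the results, and Section 4 concludes. All proofs are in Section 5. We write $X_i^j$ for coordinate $j$ of observation $i$.

## 2. Informal description of the estimator

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L_2[0,1]$. Normalize $\int_0^1m_j=0$ for $j\ge2$, so that $m_1$ carries the intercept. In the estimator and in the upper bounds we replace $\alpha$ by $\min(\alpha,s)$. This leaves $D$ unchanged.

Put $b=\lceil\beta\rceil+1$. Fix a linear extension operator $\mathcal E$ that is bounded from the Sobolev space $H^i[0,1]$ to $H^i(\mathbb R)$ for each $i=0,\dots,b$; the reflection operator of Hestenes (1941) is one. Let $\mathcal Ff(t)=\int e^{-itx}f(x)\,dx$ and $\varphi_j(t)=\mathbf Ee^{itU^j}$. For $f\in H^b[0,1]$ define

$$f^\dagger(w^j)=\frac1{2\pi}\int e^{itw^j}\,\frac{\mathcal F\mathcal Ef(t)}{\varphi_j(t)}\,dt,$$

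where $j$ is the coordinate at which $f^\dagger$ is evaluated. For $j\ne k$,

$$\mathbf E[f^\dagger(W^j)\mid X,Y]=f(X^j),\qquad \mathbf E[v^\dagger(W^j)f^\dagger(W^k)\mid X,Y]=v(X^j)f(X^k).\tag{2.1}$$

Let $V_l$ be the space of splines on $[0,1]$ of order $\lceil s\rceil+b+1$ with simple knots at the multiples of $2^{-l}$. Let $P_l$ be the orthogonal projection onto $V_l$. Take $N=n$ for mean-square loss and $N=n/\log n$ for uniform loss, and set

$$J=\lfloor D^{-1}\log_2N\rfloor,\qquad h=2^{-J},\qquad L=\lfloor(1-\alpha/s)J\rfloor,$$

$$\kappa=\frac{\beta}{\beta+s},\qquad \lambda(l)=J-\lfloor\kappa(l-L)\rfloor\quad(L\le l\le J).$$

Let $\Delta_L=P_L$ and let $\Pi_L$ be the identity. For $l>L$, let $\Delta_l=P_l-P_{l-1}$ and $\Pi_l=P_{\lambda(l)}$. Our substitute for the unobserved product $v(X^j)f(X^k)$ is

$$H_{jk}(v,f;W)=\sum_{l=L}^J(\Pi_lv)^\dagger(W^j)\,(\Delta_lf)^\dagger(W^k).\tag{2.2}$$

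The reason for (2.2) is as follows. The detail $\Delta_lm_k$ has size $2^{-sl}$, and deconvolution multiplies it by $2^{\beta l}$. When $\beta>s$, the finest details are therefore the noisiest. However, their effect on the equation for $m_j$ is a small function of $x^j$ with smoothness $\alpha$. That function can be estimated at the lower resolution $\lambda(l)$, where deconvolution in $x^j$ costs less.

For the first stage, let $\mathcal H$ be the set of $f=(f_1,\dots,f_d)$ in $L_2[0,1]^d$ with $\int f_j=0$ for $j\ge2$, normed by $\|f\|^2=\sum_j\|f_j\|^2$. Let $\mathcal H_J=\mathcal H\cap V_J^d$. Split the sample into halves, and let $\mathbb P$ denote the average over one half. For $f,v\in\mathcal H_J$ define

$$\hat A(f,v)=\mathbb P\Big[\sum_j(f_jv_j)^\dagger(W^j)+\sum_{j\ne k}H_{jk}(v_j,f_k;W)\Big],\qquad \hat B(v)=\mathbb P\Big[Y\sum_jv_j^\dagger(W^j)\Big].$$

The first-stage estimator $\tilde m\in\mathcal H_J$ solves

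$$\hat A(\tilde m,v)=\hat B(v)\qquad\text{for all }v\in\mathcal H_J.\tag{2.3}$$

We set $\tilde m=0$ if the smallest singular value of $\hat A$ is below $c_0/2$, where $c_0$ is the lower bound on the density of $X$. Let $\tilde m^{(i)}$ be the estimator computed from the half that does not contain observation $i$.

For the second stage, divide $[0,1]$ into cells of length $h$, and consider the cell with left endpoint $x_0$. Fix an infinitely differentiable probability density $K$ with compact support in $(0,1)$. With $t=(x-x_0)/h$ and $z(t)=(1,t,\dots,t^{\lceil s\rceil-1})'$, put

$$Z(x)=z(t),\qquad \Psi(x)=h^{-1}K(t)z(t),\qquad \Gamma_0=\int Kzz'.$$

Apply $\dagger$ and $H_{jk}$ entry by entry, and define $\hat\Gamma=n^{-1}\sum_i(\Psi Z')^\dagger(W_i^j)$ and

$$\hat\theta=\hat\Gamma^{-1}\,\frac1n\sum_{i=1}^n\Big[Y_i\Psi^\dagger(W_i^j)-\sum_{k\ne j}H_{jk}(\Psi,\tilde m_k^{(i)};W_i)\Big].\tag{2.4}$$

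We set $\hat\theta=0$ unless $\hat\Gamma-c_0\Gamma_0/2$ is positive semidefinite. On this cell the estimator is $\hat m_j(x)=\hat\theta'Z(x)$.

Equation (2.4) is one Newton step for a deconvolved local least squares criterion. The criterion is quadratic, so the step reaches its minimum. The oracle estimator $\hat m_j^o$ is defined in the same way, with the true $m_k$ in place of $\tilde m_k^{(i)}$.

## 3. Main results

We list the assumptions first and then the theorems. For $t>0$, $\|f\|_{C^t}$ is the sum of the suprema of the derivatives of $f$ of orders $0,\dots,\lceil t\rceil-1$ and the Hölder constant, of exponent $t-\lceil t\rceil+1$, of the last of them.

### 3.1. Assumptions

Fix $s>1/2$, $\alpha>0$, $\beta>0$ and $0<c_0<1<C_0$.

**ASSUMPTION A1.** The observations $(Y_i,W_i)$ are independent copies of $(Y,W)$ in (1.1). The vector $U$ is independent of $(X,Y)$ and has independent components. For some $c_U>0$, $|\varphi_j(t)|\ge c_U(1+|t|)^{-\beta}$ for all $j$ and $t$.

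**ASSUMPTION A2.** (i) $X$ has a density $p$ on $[0,1]^d$ with $c_0\le p\le C_0$. (ii) For all $j\ne k$, the density $p_{jk}$ of $(X^j,X^k)$ satisfies $\sup_y\|p_{jk}(\cdot,y)\|_{C^\alpha}\le C_0$.

**ASSUMPTION A3.** $\|m_j\|_{C^s}\le C_0$ for each $j$.

**ASSUMPTION A4.** $\mathbf E(|Y|^q\mid X)\le q!\,C_0^q$ for every integer $q\ge2$.

**ASSUMPTION A5.** The $U^j$ have a common density $g$ with the following properties.

(i) $|\varphi_j(t)|\le C(1+|t|)^{-\beta}$.

(ii) $g$ is bounded away from zero on $[-3,3]$.

(iii) $g$ has $b$ continuous derivatives on $|u|\ge1$, and $|g^{(i)}(u)|\le Cg(u+v)$ whenever $0\le i\le b$, $|u|\ge1$ and $|v|\le1$.

Let $\mathcal P$ be the set of laws of $(Y,X)$ that satisfy (1.1) and A2–A4. The law of $U$ is held fixed. Assumption A5 is needed only for the lower bound and for asymptotic normality. For every $\beta>0$, A1 and A5 hold for the symmetrized gamma law with characteristic function $(1+t^2)^{-\beta/2}$. Its density is positive, decreasing in $|u|$, and of order $|u|^{\beta/2-1}e^{-|u|}$ in the tails, as are its derivatives. The case $\beta=2$ is the Laplace law.

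Call $(s,\alpha,\beta)$ *exceptional* if $\beta=s$, $s$ is not an integer, and $\alpha<s$.

### 3.2. Theorems

Below, $C$ and $c$ are positive constants that do not depend on $n$ or on the law in $\mathcal P$, and $n$ is sufficiently large. Theorem 1 bounds the first-stage error and shows that its smooth averages are of smaller order.

**THEOREM 1.** *Let A1–A4 hold, with nonexceptional parameters. For either choice of $N$:*

(a) $\mathbf E\|\tilde m-m\|^2\le Ch^{2s}$.

(b) *If $\|u\|_{C^\alpha}\le1$, then $\mathbf E\langle\tilde m_k-m_k,u\rangle^2\le Cn^{-c}h^{2s}$ for each $k$.*

**THEOREM 2.** *Under the same conditions, the following hold for each $j$, uniformly over $\mathcal P$.*

(a) *If $N=n$, then $\sup_{x\in[0,1]}\mathbf E[\hat m_j(x)-\hat m_j^o(x)]^2\le Cn^{-c}n^{-2s/D}$.*

(b) *If $N=n$, then $\sup_{x\in[0,1]}\mathbf E[\hat m_j(x)-m_j(x)]^2\le Cn^{-2s/D}$.*

(c) *If $N=n/\log n$, then $\|\hat m_j-m_j\|_\infty=O_p[(\log n/n)^{s/D}]$.*

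Part (a) is the oracle property: estimating the other components has no first-order effect. In the exceptional case, the same proofs give Theorems 1 and 2 with the errors multiplied by $\log n$.

The next theorem shows that no estimator converges faster.

**THEOREM 3.** *Let A1 and A5 hold. For each $j$, with infima over all estimators $\check m_j$,*

$$\inf_{\check m_j}\sup_{\mathcal P}\mathbf E\|\check m_j-m_j\|^2\ge cn^{-2s/D},\qquad \inf_{\check m_j}\sup_{\mathcal P}\mathbf P\big[\|\check m_j-m_j\|_\infty\ge c(\log n/n)^{s/D}\big]\ge c.$$

*These bounds remain true if the estimator is given $m_k$ for every $k\ne j$.*

Theorems 2 and 3 determine the minimax rates for integrated, maximal pointwise and uniform loss. In the region where the one-dimensional rate is attained, there is also a normal limit.

**THEOREM 4.** *Let A1–A5 hold, with nonexceptional parameters. Suppose that $\beta\le s$ or $\alpha\ge s$, that $\mathrm{Var}(Y\mid X)$ is bounded away from zero, and that $N=n$. For each $x\in[0,1]$ there are nonrandom $\mu_n=O(n^{-s/D})$ and $v_n\asymp n^{-s/D}$ such that*

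$$[\hat m_j(x)-m_j(x)-\mu_n]/v_n\xrightarrow{d}N(0,1).$$

*The same is true of $\hat m_j^o(x)$, with the same $\mu_n$ and $v_n$.*

## 4. Conclusions

Additive structure removes the curse of dimensionality from regression with ordinary smooth measurement errors, in the sense that the optimal exponent is the same for all $d\ge2$. It differs from the exponent for $d=1$ exactly when $\alpha<s<\beta$. The threshold $\beta=1/2$ in earlier work is therefore not intrinsic to the problem.

Three matters are left unsettled. The tuning uses $s$ and $\alpha$, so the estimator is not adaptive. A logarithmic gap remains in the exceptional case. Finally, the lower bound does not cover one-sided errors, which are excluded by A5, although the upper bounds do cover them.

## 5. Proofs of theorems

### 5.1. Theorem 1

Four lemmas precede the proof. We use the following properties of spline projections on uniform knots [de Boor (1976), Schumaker (1981)]:

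$$\|P_lf\|_\infty\le C\|f\|_\infty,\qquad \|f-P_lf\|_\infty\le C2^{-lt}\|f\|_{C^t}\quad(0<t\le s).\tag{5.1}$$

Define $|f|_l=\|f\|+2^{-lb}\|f^{(b)}\|$. Equivalence of norms on polynomials, applied on each knot interval, and Leibniz's rule give

$$|f|_l\le C\|f\|\quad(f\in V_l),\qquad |fv|_J\le C\|f\|_\infty\|v\|\le Ch^{-1/2}\|f\|\|v\|\quad(f,v\in V_J).\tag{5.2}$$

The densities of $W^j$ and $(W^j,W^k)$ are bounded by $C_0$. Second moments of functions of these variables are therefore bounded by squared $L_2$ norms. By A1 and A4, this remains true after multiplication by $Y$. Write $\|\cdot\|_2$ for the norm of $L_2(\mathbb R)$.

**LEMMA 1.** *For $f\in H^b[0,1]$ and $l\ge0$,*

$$\|f^\dagger\|_2\le C2^{\beta l}|f|_l,\qquad \|f^\dagger\|_\infty\le C2^{(\beta+1/2)l}|f|_l.$$

**PROOF.** Put $\omega(t)=(1+2^{-l}|t|)^b$. The properties of $\mathcal E$ give $\|\omega\,\mathcal F\mathcal Ef\|_2\le C|f|_l$. By A1, $|\varphi_j(t)|^{-1}\le C2^{\beta l}(1+2^{-l}|t|)^\beta$. The first bound follows from Plancherel's identity. The second follows from the Cauchy–Schwarz inequality, because $\int(1+2^{-l}|t|)^{2\beta-2b}dt\le C2^l$. □

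Define $\sigma=2^{\beta J+(\beta-s)_+L}$ and $\eta=h^{(1-\kappa)\alpha}$.

**LEMMA 2.** *We have $\sigma\asymp(Nh)^{1/2}h^s$. For $L\le l\le J$,*

$$2^{-\alpha\lambda(l)}\le\eta,\qquad 2^{\beta(\lambda(l)+l)}\le C(Nh)^{1/2}\eta.$$

**PROOF.** The first claim follows from $N\asymp2^{JD}$ and (1.2). The second holds because $\lambda(l)\ge(1-\kappa)J$. For the third, the identity $\beta(1-\kappa)=\kappa s$ gives

$$\beta(\lambda(l)+l)=\beta(J+L)+\kappa s(l-L)+O(1).\tag{5.3}$$

Hence $2^{\beta(\lambda(l)+l)}\le C\sigma2^{sL+\kappa s(J-L)}=C\sigma h^{-s}2^{-(1-\kappa)s(J-L)}$. Now use $s(J-L)\ge\alpha J$. □

Define $T_{jk}f(x)=\int p_{jk}(x,y)f(y)\,dy$, and let $\|\cdot\|_1$ be the norm of $L_1[0,1]$. By A2,

$$\|T_{jk}f\|_{C^\alpha}\le C\|f\|_1.\tag{5.4}$$

**LEMMA 3.** *Let $v\in H^b[0,1]$ and $f\in L_2[0,1]$, and write $H(v,f)=H_{jk}(v,f;W)$.*

(a) *The means satisfy*

$$|\mathbf EH(v,f)-\langle v,T_{jk}P_Jf\rangle|\le CJ\eta\|v\|_1\|f\|,\qquad |\mathbf EH(v,m_k)-\langle v,T_{jk}m_k\rangle|\le Ch^s\|v\|_1.$$

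(b) *The quantity $[\mathbf EH(v,f)^2]^{1/2}+h\sup_w|H_{jk}(v,f;w)|$ is at most $CJ(Nh)^{1/2}\eta\,|v|_J\|f\|$. When $f=m_k$, it is at most $C\sigma|v|_J$.*

**PROOF.** By (2.1), $\mathbf EH(v,f)=\sum_l\langle v,\Pi_lT_{jk}\Delta_lf\rangle$. By (5.1) and (5.4), this differs from $\langle v,T_{jk}P_Jf\rangle$ by at most

$$C\|v\|_1\sum_{l>L}2^{-\alpha\lambda(l)}\|\Delta_lf\|.$$

Lemma 2 now gives the first part of (a). For $l>L$ we have $\|\Delta_lm_k\|\le C2^{-sl}$. When $f=m_k$, the sum is therefore at most

$$C2^{-\alpha J-sL}\sum_{i\ge1}2^{-(s-\alpha\kappa)i}\le Ch^s,$$

because $\alpha\kappa<s$. Also $\|T_{jk}(m_k-P_Jm_k)\|_\infty\le Ch^s$. This proves (a).

For (b), note that $|\Pi_lv|_{\lambda(l)}\le C|v|_J$. By Lemma 1, term $l$ of (2.2) has root mean square at most

$$C2^{\beta(\lambda(l)+l)}|v|_J\|\Delta_lf\|,$$

and supremum at most $h^{-1}$ times this bound. Lemma 2 gives the first claim.

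Now let $f=m_k$. By (5.3), the terms with $l>L$ contribute at most

$$C|v|_J\,2^{\beta J+(\beta-s)L}\sum_{i\ge1}2^{-(1-\kappa)si}\le C\sigma|v|_J.$$

For the term $l=L$, it suffices to show that

$$\|(P_Lm_k)^\dagger\|_2+2^{-L/2}\|(P_Lm_k)^\dagger\|_\infty\le C2^{(\beta-s)_+L}.\tag{5.5}$$

Write $P_L=P_0+\sum_{l=1}^L(P_l-P_{l-1})$ and apply Lemma 1. The two norms in (5.5) are bounded by $C\sum_{l\le L}2^{(\beta-s)l}$ and $C\sum_{l\le L}2^{(\beta-s+1/2)l}$, respectively. This proves (5.5), except for the $L_2$ norm when $\beta=s$ and $L>0$.

In that case $s$ is an integer, since the parameters are not exceptional. On each knot interval, $P_Lm_k$ is within $C2^{-sL}$ of a Taylor polynomial of $m_k$ of degree $s-1$. Markov's inequality for polynomials gives $\|(P_Lm_k)^{(s)}\|_\infty\le C$. Hence $\|(P_Lm_k)^\dagger\|_2\le C\|P_Lm_k\|_{H^s}\le C$. □

In the exceptional case the $L_2$ norm in (5.5) is $O(J)$. This is the only source of the extra logarithm mentioned in Section 3.

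Let $\bar A=\mathbf E\hat A$. For $f,v\in\mathcal H$, let $A(f,v)=\mathbf E[\sum_jf_j(X^j)\sum_kv_k(X^k)]$. By the normalization and A2,

$$c_0\|f\|^2\le A(f,f)\le C_0\|f\|^2.\tag{5.6}$$

Norms of bilinear forms and linear functionals below are operator norms on $\mathcal H_J$.

**LEMMA 4.** *We have $\|\bar A-A\|\le CJ\eta$. For some $c>0$, the event $G=\{\|\hat A-\bar A\|\le n^{-c}\}$ has probability at least $1-n^{-6}$.*

**PROOF.** The first claim follows from Lemma 3(a). For the second we use the matrix Bernstein inequality [Tropp (2012), Theorem 1.6] in the following form. Suppose that a random square matrix $M$ of order at most $n$ satisfies $\max(\|M\|,\|\mathbf EMM'\|,\|\mathbf EM'M\|)\le R$ almost surely. Then, for $0<t\le1$, the average of at least $n/3$ independent copies differs from $\mathbf EM$ by more than $t$ with probability at most $2n\exp(-cnt^2/R)$.

Let $\{e_a\}$ be an orthonormal basis of $V_J$. The form $\hat A$ is a sum of $O(J)$ averages of two kinds.

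The first kind has $M=yu'$, where $y_a=(\Pi_le_a)^\dagger(W^j)$ and $u_a=(\Delta_le_a)^\dagger(W^k)$. Apply Lemma 1 to unit linear combinations of the $e_a$. This gives

$$|y|^2\le C2^{(2\beta+1)\lambda(l)},\qquad \|\mathbf Eyy'\|\le C2^{2\beta\lambda(l)},$$

and the same bounds for $u$ with $l$ in place of $\lambda(l)$. We may therefore take $R=C2^{J+2\beta(\lambda(l)+l)}\le CN\eta^2$.

The second kind has entries $M_{aa'}=(e_ae_{a'})^\dagger(W^j)$. By (5.2) and Lemma 1, $\|M\|\le C2^{(\beta+1)J}$ and

$$\|\mathbf EM^2\|=\sup_{f\in V_J,\ \|f\|=1}\sum_a\mathbf E[(fe_a)^\dagger(W^j)]^2\le C2^{(2\beta+2)J}.$$

We may take $R=C2^{(2\beta+2)J}\le CNh^{2s-1}$.

In both cases $R/n$ is bounded by a negative power of $n$. A union bound completes the proof. □

**PROOF OF THEOREM 1.** Off $G$, the definition of $\tilde m$ and Lemma 1 give $\|\tilde m\|\le C\|\hat B\|\le Cn^{1/2}\mathbb P|Y|$. By A4 and the Cauchy–Schwarz inequality, $G^c$ contributes $O(n^{-2})$ to both expectations. This is negligible because $h^{2s}\ge n^{-1}$.

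Put $m_J=(P_Jm_1,\dots,P_Jm_d)\in\mathcal H_J$ and

$$\xi(v)=(\hat B-\mathbf E\hat B)(v)-(\hat A-\bar A)(m_J,v).$$

The components of $m_J$ are uniformly bounded, and $H(v,P_Jm_k)=H(v,m_k)$. Hence (5.2) and Lemmas 1–3 give, for each fixed $v\in\mathcal H_J$,

$$\mathbf E\xi(v)^2\le C\sigma^2\|v\|^2/n\le Ch^{2s+1}\|v\|^2.\tag{5.7}$$

Since $\dim\mathcal H_J\le C/h$, it follows that $\mathbf E\|\xi\|^2\le Ch^{2s}$.

On $G$, (5.6) and Lemma 4 give $\hat A(f,f)\ge c_0\|f\|^2/2$, so (2.3) holds. Because $\mathbf E\hat B(v)=A(m,v)$,

$$\hat A(\tilde m-m_J,v)=\xi(v)+A(m,v)-\bar A(m_J,v).$$

By (5.1) and Lemma 3(a), the last difference is at most $Ch^s\|v\|$ in absolute value. Taking $v=\tilde m-m_J$ gives $\|\tilde m-m_J\|\le C(\|\xi\|+h^s)$. This proves (a).

For (b), use (5.6) to find $\phi\in\mathcal H$ with $\|\phi\|\le C$ such that $A(f,\phi)=\langle f_k,u\rangle$ for all $f\in\mathcal H$. Let $p_j$ be the density of $X^j$. Varying one component of $f$ at a time shows that

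$$p_j\phi_j=u\,\mathbf 1\{j=k\}-\sum_{i\ne j}T_{ji}\phi_i+\gamma_j$$

for constants $\gamma_j$. Integrating shows that these constants are bounded. Also $p_j=T_{ji}1\ge c_0$, so (5.4) yields $\|\phi_j\|_{C^\alpha}\le C$.

Let $\bar\phi_j=P_{\lambda(J)}\phi_j$. Then $\|\phi-\bar\phi\|\le C\eta$. Moreover $\Pi_l\bar\phi_j=\bar\phi_j$ for every $l$, so $\bar A(f,\bar\phi)=A(f,\bar\phi)$ for $f\in\mathcal H_J$. Together with (2.3), this gives on $G$

$$\langle\tilde m_k-m_k,u\rangle=A(\tilde m-m,\phi-\bar\phi)+\xi(\bar\phi)-(\hat A-\bar A)(\tilde m-m_J,\bar\phi).$$

By part (a), (5.7) and Lemma 4, the root mean square of the right-hand side on $G$ is at most $Ch^s(\eta+h^{1/2}+n^{-c})$. □

### 5.2. Theorem 2

Fix a cell. Every entry $v$ of $\Psi$ or $\Psi Z'$ satisfies $\|v\|_1\le C$ and $|v|_J\le Ch^{-1/2}$. The matrix $\Gamma=\mathbf E\hat\Gamma$ lies between $c_0\Gamma_0$ and $C_0\Gamma_0$.

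Let $\theta'Z$ be the Taylor polynomial of $m_j$ at $x_0$. Then $|\theta|\le C$, and $|m_j-\theta'Z|\le Ch^s$ on the cell. Define

$$\zeta_i=Y_i\Psi^\dagger(W_i^j)-(\Psi Z')^\dagger(W_i^j)\theta-\sum_{k\ne j}H_{jk}(\Psi,m_k;W_i),$$

and let $\bar\zeta$ be the average of the $\zeta_i$. Put $\tau=\sigma h^{-1/2}$, so that $\tau\asymp N^{1/2}h^s$.

**LEMMA 5.** *We have $|\mathbf E\zeta_1|\le Ch^s$ and, for integers $q\ge2$,*

$$\mathbf E|\zeta_1|^q\le q!\,(C\tau)^2(C\tau/h)^{q-2}.\tag{5.8}$$

*The entries of $(\Psi Z')^\dagger(W^j)$ also satisfy (5.8).*

**PROOF.** By (2.1),

$$\mathbf E\zeta_1=\mathbf E\big[\Psi(X^j)\{m_j(X^j)-\theta'Z(X^j)\}\big]+\sum_{k\ne j}\big[\langle\Psi,T_{jk}m_k\rangle-\mathbf EH(\Psi,m_k)\big].$$

Lemma 3(a) gives the first claim. Apart from the factor $Y$, each term of $\zeta_1$ has root mean square at most $C\tau$ and supremum at most $C\tau/h$, by Lemmas 1 and 3(b). Assumption A4 now gives (5.8). □

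**PROOF OF THEOREM 2.** If $\hat\Gamma$ fails the test after (2.4), both estimators are zero on the cell. Otherwise $\|\hat\Gamma^{-1}\|\le C$ and, for $x$ in the cell,

$$\hat m_j^o(x)-m_j(x)=Z(x)'\hat\Gamma^{-1}\bar\zeta+\theta'Z(x)-m_j(x),\tag{5.9}$$

$$\hat m_j(x)-\hat m_j^o(x)=-Z(x)'\hat\Gamma^{-1}\sum_{k\ne j}\frac1n\sum_iH_{jk}(\Psi,\tilde m_k^{(i)}-P_Jm_k;W_i).\tag{5.10}$$

To prove (a), split the sum over $i$ in (5.10) into its two halves. For each half, condition on the other, so that $e=\tilde m_k-P_Jm_k$ is fixed. By Lemma 3(b), the average over the half has conditional standard deviation at most $CJ\eta\|e\|$. By Lemma 3(a), its conditional mean is

$$\langle T_{kj}\Psi,e\rangle+O(J\eta\|e\|).\tag{5.11}$$

Each entry $u$ of $T_{kj}\Psi$ has bounded $C^\alpha$ norm, by (5.4). Furthermore,

$$|\langle u,m_k-P_Jm_k\rangle|=|\langle u-P_Ju,m_k-P_Jm_k\rangle|\le Ch^{\alpha+s}.$$

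Both parts of Theorem 1 now apply and give (a).

For (b), Lemma 5 gives $\mathbf E|\bar\zeta|^2+\mathbf E\|\hat\Gamma-\Gamma\|^2\le Ch^{2s}$. By Chebyshev's inequality, $\hat\Gamma$ fails the test with probability $O(h^{2s})$, and the error is then at most $C_0$. Combining this with (5.9) and part (a) proves (b).

For (c), note that $Nh^2\ge1$ because $D>2$. By Bernstein's inequality, an average of variables satisfying (5.8) is, with probability at least $1-n^{-2}$, within

$$C\tau\big[(\log n/n)^{1/2}+\log n/(nh)\big]\le C\tau N^{-1/2}\le Ch^s$$

of its mean. There are at most $n$ cells. With probability tending to one, every $\hat\Gamma$ therefore passes the test and (5.9) is $O(h^s)$ on all cells.

Apply the same inequality conditionally to each half of (5.10). By Lemma 3(b), $\tau$ is now replaced by $JN^{1/2}\eta\|e\|$. The conditional mean (5.11) is $O(\|e\|)$. Hence, with probability tending to one, (5.10) is bounded on all cells by $C\max\|e\|$, where the maximum is over $k$ and the two halves. This is $O_p(h^s)$ by Theorem 1(a). □

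### 5.3. Theorems 3 and 4

Assumption A5 is in force from here on. Define

$$\bar g(w)=\int_0^1g(w-x)\,dx,\qquad Q(f)=\int(f*g)^2/\bar g,$$

where functions on $[0,1]$ are extended by zero.

**LEMMA 6.** *Let $\psi$ be supported on $[0,1]$, with $\|\psi\|_\infty\le C$ and $\int\psi(t)t^i\,dt=0$ for $0\le i<b$. Let $M$ be a positive integer, let $\mathcal A\subset\{0,\dots,M-1\}$, and put $f(x)=\sum_{a\in\mathcal A}\psi(Mx-a)$. Then*

$$Q(f)\le C|\mathcal A|M^{-2\beta-1}.$$

**PROOF.** The $b$-fold antiderivative of $\psi$ vanishes outside $[0,1]$. Hence $f=F^{(b)}$ for some $F$ supported on $[0,1]$, with

$$\|f\|^2+M^{2b}\|F\|^2\le C|\mathcal A|/M.$$

Choose a smooth $\vartheta$ that equals one on $[-3/2,3/2]$ and vanishes outside $[-2,2]$. Put $g_0=\vartheta g$ and $g_1=g-g_0$.

By A5(iii), $|g_1^{(b)}(w-x)|\le C\bar g(w)$ for $x\in[0,1]$. Thus $|f*g_1|=|F*g_1^{(b)}|\le C\|F\|\bar g$, and $\int(f*g_1)^2/\bar g\le C\|F\|^2$.

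The function $f*g_0$ is supported on $[-2,3]$, where $\bar g\ge c$. Also $|\mathcal Fg_0(t)|\le C(1+|t|)^{-\beta}$, because $\mathcal Fg_0$ is the convolution of $\mathcal Fg$ with a rapidly decreasing function. Splitting the Plancherel integral at $|t|=M$ gives

$$\int(f*g_0)^2/\bar g\le C\big(M^{-2\beta}\|f\|^2+M^{2b-2\beta}\|F\|^2\big).$$

The lemma follows because $b\ge\beta$. □

**PROOF OF THEOREM 3.** We treat $j=1$; the other components are handled by interchanging coordinates.

Choose a nonzero $\psi\in C_c^\infty(0,1)$ whose moments of order less than $b$ vanish. The functionals $u\mapsto\int u(t)\psi(t)t^i\,dt$, $0\le i<b$, are linearly independent on $C_c^\infty(0,1)$. We can therefore choose $\rho\in C_c^\infty(0,1)$ with

$$\int_0^1[\rho(t)\psi(t)-1]\,t^i\,dt=0\qquad(0\le i<b).\tag{5.12}$$

Let $M=\lceil N^{1/D}\rceil$ and $\psi_a(x)=\psi(Mx-a)$. For $\omega\in\{-1,1\}^M$, put $S_\omega=\sum_{a=0}^{M-1}\omega_a\psi_a$.

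Under hypothesis $\omega$, $X$ has a density $p_\omega$, and $Y\in\{-1,1\}$ has conditional mean $m_\omega(X)$. The constructions below contain a small constant $\gamma>0$ and satisfy $p_\omega\ge1/2$ and $|m_\omega|\le1/2$. The density of $(Y,W)$ is

$$\frac12\int p_\omega(x)[1+ym_\omega(x)]\prod_jg(w^j-x^j)\,dx\ \ge\ \frac18\prod_j\bar g(w^j).\tag{5.13}$$

We show that hypotheses differing in a single sign satisfy

$$\chi^2\le C\gamma^2M^{-D}\tag{5.14}$$

for one observation.

Suppose first that $\beta\le s$ or $\alpha\ge s$. Take $p_\omega=1$ and $m_\omega(x)=\gamma M^{-s}S_\omega(x^1)$. By (5.13) and Lemma 6, $\chi^2\le C\gamma^2M^{-2s}Q(\psi_a)\le C\gamma^2M^{-D}$.

Now suppose that $\alpha<s<\beta$. Put $M_*=\lceil M^{1-\alpha/s}\rceil\le M$, and define

$$\bar\psi(x)=\sum_{a=0}^{M_*-1}\psi(M_*x-a),\qquad \bar\rho(x)=\sum_{a=0}^{M_*-1}\rho(M_*x-a).$$

Take

$$p_\omega(x)=1+\gamma M^{-\alpha}S_\omega(x^1)\bar\psi(x^2),\qquad m_\omega(x)=\gamma M_*^{-s}\big[\bar\rho(x^2)-\gamma M^{-\alpha}S_\omega(x^1)\big].$$

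The function $p_\omega$ integrates to one, and $p_\omega-1$ has $C^\alpha$ norm $O(\gamma)$ in each argument. Since $M^{-\alpha}M_*^{-s}\asymp M^{-s}$, both additive components have $C^s$ norm $O(\gamma)$. The normalization of Section 2 moves a constant, which does not depend on $\omega$, into $m_1$. Thus all hypotheses belong to $\mathcal P$ when $\gamma$ is small.

Multiplication gives

$$p_\omega m_\omega=\gamma M_*^{-s}\big[\bar\rho+\gamma M^{-\alpha}S_\omega(\bar\rho\bar\psi-1)-\gamma^2M^{-2\alpha}S_\omega^2\bar\psi\big].$$

The $\psi_a$ have disjoint supports, so $S_\omega^2$ does not depend on $\omega$. Changing the sign $\omega_a$ therefore changes $p_\omega(1+ym_\omega)$ by

$$\pm2\gamma M^{-\alpha}\psi_a(x^1)\,\big[\bar\psi+y\gamma M_*^{-s}(\bar\rho\bar\psi-1)\big](x^2).$$

By (5.12), the function in brackets has the form required in Lemma 6, with $M_*$ in place of $M$ and with all $M_*$ cells used. The bound on $\chi^2$ obtained from (5.13) factors over coordinates. Hence

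$$\chi^2\le C\gamma^2M^{-2\alpha}M^{-2\beta-1}M_*^{-2\beta}\le C\gamma^2M^{-D},$$

because $2\alpha+2\beta+1+2\beta(1-\alpha/s)=D$. This proves (5.14).

In both constructions only $m_1$ among the components depends on $\omega$. With $\gamma$ fixed, changing one sign alters $m_1$ on one cell, by order $M^{-s}$ in the supremum norm and by order $M^{-2s-1}$ in squared $L_2$ norm. By (5.14), the Kullback–Leibler divergence between the corresponding samples is at most $C\gamma^2n/N$.

For $N=n$, this divergence is bounded. Assouad's lemma [Tsybakov (2009), Theorem 2.12] then gives integrated risk at least $cM^{-2s}$.

For $N=n/\log n$, use $\omega=(1,\dots,1)$ and its $M$ neighbors. For small $\gamma$, their divergences from the central hypothesis are at most $(\log M)/10$. The bound for multiple hypotheses [Tsybakov (2009), Theorem 2.5] gives the second assertion. □

**PROOF OF THEOREM 4.** Use the notation of Section 5.2 for the cell containing $x$. Put $\ell=\Gamma^{-1}Z(x)$, so that $|\ell|\asymp1$, and define

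$$\mu_n=\ell'\mathbf E\zeta_1+\theta'Z(x)-m_j(x),\qquad v_n^2=\mathrm{Var}(\ell'\zeta_1)/n.$$

Lemma 5 gives $\mu_n=O(h^s)$ and $v_n=O(h^s)$. By (5.9) and Theorem 2(a), both estimators equal

$$m_j(x)+\mu_n+\ell'(\bar\zeta-\mathbf E\zeta_1)+o_p(h^s).$$

It remains to bound $v_n$ from below and to verify Lyapunov's condition.

Let $v=\ell'\Psi$. The density of $W^j$ is at least $c_0\bar g$. Conditioning on $(X,U)$ therefore gives $nv_n^2\ge c\int(v^\dagger)^2\bar g$.

Put $k_\ell=K\ell'z$ and $f(y)=k_\ell^{(2b)}((y-x_0)/h)$. Integration by parts gives $|\langle v,f\rangle|=\|k_\ell^{(b)}\|^2\ge c$, since $\ell\mapsto\|k_\ell^{(b)}\|$ is a norm. Lemma 6 gives $Q(f)\le Ch^{2\beta+1}$. By (2.1) and the Cauchy–Schwarz inequality,

$$c\le\langle v,f\rangle^2=\Big[\int v^\dagger\,(f*g)\Big]^2\le Q(f)\int(v^\dagger)^2\bar g.$$

Thus $v_n^2\ge c/(nh^{2\beta+1})\asymp h^{2s}$, because $D=2s+2\beta+1$ here. By (5.8) with $q=3$, the Lyapunov ratio is $O[(nh^2)^{-1/2}]$, which tends to zero. □
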